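\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\P{\mathcal P}
\def\u{\mathbf u}
\def\Prel{\mathcal{P}^{\mathrm{rel}}}
\def\AC{\mathrm{AC}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Gaps and typical values of the abelian complexity of Arnoux--Rauzy words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the abelian complexity of an arbitrary Arnoux--Rauzy word over $m\geq3$ letters, balanced or not. It equals $m$ at the length $n$ exactly when there is a bispecial factor of length $n-1$. At all other lengths it is at least $2m-2$, and at all but finitely many of them it is at least $\binom m2+1$; both bounds are attained. Outside a set of Banach density zero it is at least $2^{m-1}$. In particular, the gap found by computer for the $4$-bonacci word is present in every Arnoux--Rauzy word over four or more letters. We also show that the abelian complexity distinguishes Arnoux--Rauzy languages up to a renaming of letters, and that its maximum for the $m$-bonacci word is $2^{\Theta(m)}$.
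\end{abstract}

\section{Introduction}

Coven and Hedlund proved that Sturmian words are the aperiodic words having exactly two Parikh vectors of factors of each length~\cite{CoHe}. Since the work of Richomme, Saari and Zamboni~\cite{RSZ}, the number $\AC(n)$ of Parikh vectors of factors of length $n$ has been called the abelian complexity. It is natural to ask what becomes of the Coven--Hedlund theorem for Arnoux--Rauzy words~\cite{AR}, the classical counterpart of Sturmian words over $m\geq3$ letters. A constant function cannot be expected. Andrieu and Vivion have recently shown that a word with $m\geq3$ rationally independent letter frequencies satisfies $\AC(n)\geq m$, and that equality cannot hold for all large $n$~\cite{AV}.

Precise results have been obtained for individual words. The abelian complexity of the Tribonacci word takes the values $3,\ldots,7$, and the value $3$ corresponds to the bispecial factors~\cite{RSZ2}. The extreme values~\cite{RSZ2} and, by Turek's method of abelian co-decomposition, also the values $4,5,6$~\cite{Tu13} are attained infinitely often. The whole function is computed by a finite automaton~\cite{Tu15,Sh}. Such an automaton exists for every balanced Parry word~\cite{TuP} and for every fixed point of a primitive Pisot substitution~\cite{CDOPSS}, but it has to be built separately for each word. For the $4$-bonacci word Turek constructed one with $5665$ states and found a new behaviour: the range is $\{4,6,7,\ldots,16\}$, so the value $5$ is omitted, and the value $6$ occurs only for $n=3,6,12$. Gaps for $m$-bonacci words had been noticed earlier by B\v rinda, see~\cite[Sect.~8]{Tu15}. These methods do not treat all $m$ at once, nor do they apply to a general Arnoux--Rauzy word, which need not be morphic and may have unbounded abelian complexity~\cite{CFZ}.

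In this paper we treat all Arnoux--Rauzy words over $m\geq3$ letters together. We prove that $\AC(n)=m$ if and only if $n-1$ is the length of a bispecial factor, and that the next value in the range is always $2m-2$ (Theorem~\ref{least}). Among the values attained infinitely often the gap is quadratic: the first one after $m$ is always $\binom m2+1$ (Theorem~\ref{gap}). These small values are exceptional, because $\AC(n)\geq2^{m-1}$ outside a set of Banach density zero (Theorem~\ref{typical}). The number $2^{m-1}$ is the eventual abelian complexity of hypercubic billiard words, which is proposed in~\cite{AV} as the smallest possible upper bound for words with rationally independent frequencies. For the $m$-bonacci word we add an exponential upper bound (Theorem~\ref{upper}). All proofs rest on a description of Parikh vectors by signed representations of $n$, and none of them uses a computer.

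\section{Preliminaries}

Throughout the paper $\A=\{0,1,\ldots,m-1\}$ with $m\geq3$, and intervals consist of integers. We write $e_a$ for the unit vector of $\Z^m$ indexed by $a\in\A$, and $\sigma(x)$ for the sum of the components of $x\in\Z^m$. Inequalities between vectors are meant componentwise.

\subsection{Parikh vectors and abelian complexity}

The \emph{Parikh vector} $\Psi(w)\in\Z^m$ of a finite word $w$ lists the numbers of occurrences of the letters in $w$. For an infinite word $\u$, let $\P_\u(n)$ be the set of Parikh vectors of its factors of length $n$, and let $\AC_\u(n)=\#\P_\u(n)$. We denote by $\u_{[n]}$ the prefix of length $n$. Following~\cite{Tu13}, we use the set of \emph{relative Parikh vectors}
$$
\Prel_\u(n)=\P_\u(n)-\Psi(\u_{[n]})\,,
$$
which also has $\AC_\u(n)$ elements. The word $\u$ is \emph{$c$-balanced} if the Parikh vectors of any two factors of equal length differ by at most $c$ in each component. A factor is \emph{bispecial} if it can be extended by at least two letters to the left and by at least two letters to the right.

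For $E\subset\N=\{1,2,\ldots\}$, let $f(L)$ be the largest number of elements of $E$ in an interval of $L$ positive integers. The function $f$ is subadditive, so $f(L)/L$ converges to its infimum. This limit is the \emph{upper Banach density} of $E$.

\subsection{Arnoux--Rauzy words}

For $a\in\A$, let $\tau_a$ be the morphism given by $a\mapsto a$ and $b\mapsto ab$ for $b\neq a$. A \emph{directive sequence} is a sequence $(a_j)_{j\geq0}$ in which every letter of $\A$ occurs infinitely often. We say that the \emph{position} $j$ \emph{carries} the letter $a_j$. The words
$$
\u^{(k)}=\lim_{j\to\infty}\tau_{a_k}\tau_{a_{k+1}}\cdots\tau_{a_{j-1}}(a_j)\,,\qquad k\geq0\,,
$$
satisfy $\u^{(k)}=\tau_{a_k}(\u^{(k+1)})$. An \emph{Arnoux--Rauzy word} is a word with the same factors as $\u=\u^{(0)}$ for some directive sequence~\cite{AR,JP}. Since the abelian complexity depends only on the factors, we fix such a word $\u$ and drop it from the subscripts.

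The incidence matrix $M_a$ of $\tau_a$ has determinant $1$, and $M_ax$ is the vector $x$ with its component $x_a$ replaced by $\sigma(x)$. Let us set
$$
r_j=M_{a_0}\cdots M_{a_{j-1}}e_{a_j}\,,\qquad F_j=\sigma(r_j)\,,\qquad n_k=1+F_0+\cdots+F_{k-1}\,.
$$
The positive integers $F_j$ tend to infinity, and $n_0=1$. The numbers $n_k-1$ are the lengths of the palindromic prefixes of $\u$, which are exactly its bispecial factors~\cite{JP}. This fact only serves to interpret the results.

The directive sequence $a_j=j\bmod m$ gives the \emph{$m$-bonacci word}, the fixed point of
$$
\varphi:\quad 0\mapsto01\,,\quad 1\mapsto02\,,\quad\ldots\,,\quad m-2\mapsto0(m-1)\,,\quad m-1\mapsto0\,.
$$
In this case $F_j=|\varphi^j(0)|$.

\section{Signed representations and walks}

In this section we express $\Prel(n)$ in terms of the digits of $n$. The description of prefixes below is a variant of the Ostrowski numeration for episturmian words, see~\cite{JP,Pe}. Following Parikh vectors through a desubstitution, with an error of $-1$, $0$ or $1$ at each step, is a standard device in the study of balances~\cite{RSZ2,BCS}.

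\begin{observation}\label{Horner}
Let $\varepsilon_0,\ldots,\varepsilon_K$ be integers. The vector $\sum_j\varepsilon_jr_j$ is obtained from $x=0$ by performing the following step for $j=K,K-1,\ldots,0$: replace the component $x_{a_j}$ by $\sigma(x)+\varepsilon_j$.
\end{observation}

\begin{proof}
The step maps $x$ to $M_{a_j}x+\varepsilon_je_{a_j}$, so this is Horner's scheme.
\end{proof}

\begin{proposition}\label{relation}
If $i<j$ are consecutive positions carrying the same letter, then
\begin{equation}\label{old}
r_j=r_i+\cdots+r_{j-1}\,,\qquad F_j=n_j-n_i\,.
\end{equation}
If $j$ is the first position carrying $a_j$, then
\begin{equation}\label{new}
r_j=r_0+\cdots+r_{j-1}+e_{a_j}\,,\qquad F_j=n_j\,.
\end{equation}
\end{proposition}

\begin{proof}
In the first case we compute $r_j-r_{j-1}-\cdots-r_i$ by Observation~\ref{Horner}. The step $j$ produces $e_{a_j}$. The steps $j-1,\ldots,i+1$ write $0$ into other components and change nothing. The step $i$ writes $0$ into the component $a_j$, so the result is $0$. In the computation of $r_j-r_{j-1}-\cdots-r_0$ in the second case there is no such step $i$, and the result is $e_{a_j}$.
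\end{proof}

Summing~\eqref{old} and~\eqref{new} over the positions carrying $a_k$, we get
\begin{equation}\label{nk}
n_k=\sum_{j\leq k,\ a_j=a_k}F_j\,.
\end{equation}
Moreover $F_j\leq n_j$ for all $j$, hence by induction
\begin{equation}\label{cover}
\Bigl\{\sum_{j<k}b_jF_j\;\Bigm|\;b_j\in\{0,1\}\Bigr\}=[0,n_k-1]\,.
\end{equation}
All digit sequences below have finitely many nonzero terms.

\begin{proposition}\label{signed}
The Parikh vectors of the prefixes of $\u$ are exactly the sums $\sum_jb_jr_j$ with $b_j\in\{0,1\}$. For all $n\in\N$,
\begin{equation}\label{P(n)}
\P(n)=\Bigl\{\sum_j\varepsilon_jr_j\;\Bigm|\;\varepsilon_j\in\{-1,0,1\},\ \sum_j\varepsilon_jF_j=n\Bigr\}\,.
\end{equation}
\end{proposition}

\begin{proof}
If $v$ is a prefix of $\u^{(k+1)}$, then both $\tau_{a_k}(v)$ and $\tau_{a_k}(v)a_k$ are prefixes of $\u^{(k)}$, because the image of every letter begins with $a_k$. Starting from the empty word, we see that every sum $\sum_jb_jr_j$ is the Parikh vector of a prefix of $\u$. By~\eqref{cover}, prefixes of all lengths are obtained in this way. Finally, $\P(n)$ consists of the differences $\Psi(\u_{[i+n]})-\Psi(\u_{[i]})$, which gives~\eqref{P(n)}.
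\end{proof}

\begin{definition}
A \emph{representation} of $n\geq0$ is an expression $n=\sum_jb_jF_j$ with $b_j\in\{0,1\}$. The positions with $b_j=1$ are called \emph{marks}. A \emph{walk} for this representation starts with $x=0$ at any position above all marks and visits the positions in decreasing order, down to $0$. At the position $j$ it replaces $x_{a_j}$ by $\sigma(x)+\eta_j$, where
$$
\eta_j\in\{-1,0,1\}\ \text{ if $j$ is unmarked},\qquad \eta_j\in\{-2,-1,0\}\ \text{ if $j$ is marked}.
$$
The final vector is the \emph{result} of the walk.
\end{definition}

\begin{corollary}\label{walks}
Fix a representation of $n$, and let $s$ be an integer with $n+s\geq1$. The results $x$ with $\sigma(x)=s$ form the set $\P(n+s)-\Psi(\u_{[n]})$. In particular, for $n\geq1$ the results with $\sigma(x)=0$ form the set $\Prel(n)$.
\end{corollary}

\begin{proof}
Put $\eta_j=\varepsilon_j-b_j$ in Proposition~\ref{signed} and use Observation~\ref{Horner}.
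\end{proof}

The next observation lists the moves from which we shall assemble walks. It follows directly from the definition.

\begin{observation}\label{moves}
Let a walk arrive with the vector $x$ at a position carrying the letter $a$.
\begin{itemize}
\item[(i)] If $\sigma(x)=0$, it may keep $x$ unchanged when $x_a\in\{-1,0\}$, and also when $x_a=1$ and the position is unmarked.
\item[(ii)] If $\sigma(x)=1$, it may keep $x$ unchanged when $x_a\in\{0,1\}$, and also when $x_a=-1$ and the position is marked.
\item[(iii)] If $\sigma(x)=0$, $x_a=0$ and the position is unmarked, it may add $e_a$.
\item[(iv)] If $\sigma(x)=1$, $x_a=0$ and the position is marked, it may subtract $e_a$.
\end{itemize}
\end{observation}

Every letter $c$ is carried by some position above all marks. By (iii) and (ii), a walk can therefore arrive at any mark with the vector $e_c$.

It is useful to place the marks as low as possible. The representation of $n$ which minimizes $\sum_jb_j2^j$ will be called \emph{lazy}; for Sturmian words such representations appear in~\cite{EFGMS}.

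\begin{observation}\label{lazy}
Let $t$ be a mark of a lazy representation, and let $-1\leq t'<t$. If all marks in $(t',t)$ carry the letter $a_t$, then all positions in $(t',t)$ carrying $a_t$ are marked.
\end{observation}

\begin{proof}
Otherwise there are consecutive positions $i<j$ carrying $a_t$ in $(t',t]$ such that $j$ is marked and $i$ is not. The positions between them carry other letters, so they are unmarked. By~\eqref{old}, the mark $j$ can be replaced by the marks $i,\ldots,j-1$. This decreases $\sum_jb_j2^j$, a contradiction.
\end{proof}

\section{The two least values}

We begin with a lower bound that depends only on the number of letters carried by the marks.

\begin{proposition}\label{roots}
Fix a representation of $n\in\N$. Let $\mu(a)$ be the lowest mark carrying $a$, with $\mu(a)=\infty$ if there is none. If $\mu(a)<\mu(c)$, then $e_c-e_a\in\Prel(n)$. Consequently, if the marks carry $\ell$ different letters, then
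\begin{equation}\label{bound}
\AC(n)\geq1+\binom m2-\binom{m-\ell}2\,.
\end{equation}
\end{proposition}

\begin{proof}
Let a walk arrive at $\mu(a)$ with $e_c$ and subtract $e_a$ there. No lower mark carries $c$, so the vector $e_c-e_a$ can be kept to the end by Observation~\ref{moves}(i). This gives one vector for each pair of letters at least one of which is carried by a mark. The zero vector belongs to $\Prel(n)$ as well.
\end{proof}

The right-hand side of~\eqref{bound} is nondecreasing in $\ell$. It equals $m$ for $\ell=1$ and $2m-2$ for $\ell=2$. Now we turn to upper bounds.

\begin{proposition}\label{special}
For every $k\geq0$ we have $\AC(n_k)\leq m$ and $\AC(n_k+1)\leq\binom m2+1$.
\end{proposition}

\begin{proof}
We use the representation of $n_k-1$ with the marks $0,\ldots,k-1$. By Corollary~\ref{walks}, we have to count the results with $\sigma(x)=1$ and with $\sigma(x)=2$. Let
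$$
\mathcal C=\{x\in\Z^m\mid x\geq0\}\cup\{x\in\Z^m\mid x\leq e_c\text{ for some }c\in\A\}\,.
$$
By Proposition~\ref{signed} applied to $\u^{(k)}$, the vector held after the positions $j\geq k$ is a difference of Parikh vectors of two prefixes of $\u^{(k)}$. Hence it belongs to $\mathcal C$.

A step at a mark carrying a letter $a$ preserves $\mathcal C$. There are three cases.
\begin{itemize}
\item If $x\geq0$ and $\sigma(x)\geq2$, the written value is nonnegative.
\item If $x=e_c$, the written value is $1$, $0$ or $-1$. The new vector is $e_c+e_a$ or it is at most $e_c$.
\item If $x\leq e_c$ and $x\neq e_c$, then $\sigma(x)\leq0$. The written value is nonpositive, so the new vector is at most $e_c$.
\end{itemize}
Thus all results lie in $\mathcal C$. Those with $\sigma(x)=1$ are unit vectors, which proves the first inequality. Those with $\sigma(x)=2$ have the form $e_a+e_c$. It remains to show that $2e_c$ can be a result only for $c=a_k$.

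Suppose that a step at a mark carrying $a$ turns $x\in\mathcal C$ into $te_c$ with $t\geq2$. If $a=c$, then $x=x_ce_c$ and $x_c\geq t$. If $a\neq c$, then $x=te_c+x_ae_a$, and $x\geq0$ because $x_c\geq2$. The written value is $0$, so $\sigma(x)\leq2$ and $x_a=0$. In both cases $x=t'e_c$ with $t'\geq2$. Going back through all marks, we find that $cc$ is a factor of $\u^{(k)}$. In this word every letter other than $a_k$ is followed by $a_k$, hence $c=a_k$.
\end{proof}

\begin{theorem}\label{least}
Let $\u$ be an Arnoux--Rauzy word over $m\geq3$ letters. Then $\AC(n_k)=m$ for all $k\geq0$, and $\AC(n)\geq2m-2$ for all other $n\in\N$. The value $2m-2$ is attained.
\end{theorem}

\begin{proof}
The equality $\AC(n_k)=m$ follows from Propositions~\ref{roots} and~\ref{special}. Consider the lazy representation of any $n\in\N$, and let $k$ be its highest mark. If all marks carry $a_k$, then Observation~\ref{lazy} with $t'=-1$ and equation~\eqref{nk} give $n=n_k$. Otherwise~\eqref{bound} gives $\AC(n)\geq2m-2$.

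Now let $k\geq1$ be the first position with $a_k\neq a_0$. Then $n_k=F_k=k+1$, so $n_k<k+2<n_{k+1}$ and $\AC(k+2)\geq2m-2$. We have $\u=\tau_{a_0}^k(\u^{(k)})$, and of any two adjacent letters of $\u^{(k)}$ one is $a_k$. Hence the maximal blocks of the letter $a_0$ in $\u$ have length $k$ or $k+1$. A factor of length $k+2$ therefore contains one or two letters different from $a_0$. If it contains two, they come from adjacent letters of $\u^{(k)}$, so one of them is $a_k$. Each of the two cases allows at most $m-1$ Parikh vectors, and $\AC(k+2)=2m-2$.
\end{proof}

All Sturmian words have the same abelian complexity. Over larger alphabets the opposite happens.

\begin{corollary}\label{inverse}
Two Arnoux--Rauzy words over $m\geq3$ letters have the same abelian complexity if and only if they have the same factors up to a permutation of the letters.
\end{corollary}

\begin{proof}
Since $2m-2>m$, the function $\AC$ determines the sequence $(n_k)$, and thus also $F_k=n_{k+1}-n_k$. By Proposition~\ref{relation}, the number $n_k-F_k$ is $0$ if the letter $a_k$ is new, and it is $n_i$ if the previous position carrying $a_k$ is $i$. This determines the directive sequence up to a permutation of $\A$. The converse is obvious.
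\end{proof}

\section{The quadratic gap}

Let $n\in\N$ be different from all the numbers $n_j$, and consider its lazy representation. As we saw in the proof of Theorem~\ref{least}, its marks carry at least two letters. We use the following notation in this section:
\begin{itemize}
\item $k$ is the highest mark, and $p$ is the letter carried by the lowest mark;
\item $g$ is the lowest mark with $a_g\neq p$, and $h$ is the highest mark below $g$.
\end{itemize}
By Observation~\ref{lazy}, a position $j\leq h$ is marked if and only if $a_j=p$. When $n$ is large, one of the intervals $(h,k)$ and $[0,h)$ is long. We deal with the two possibilities separately.

\begin{proposition}\label{upperpart}
If every letter is carried by a position in $(h,k)$, then $\AC(n)\geq\binom m2+1$.
\end{proposition}

\begin{proof}
Let $C$ be the set of letters that no mark carries. Proposition~\ref{roots} provides $1+\binom m2-\binom{\#C}2$ elements of $\Prel(n)$, each with at most one positive component. It suffices to find, for any two distinct $c,c'\in C$, an element whose positive components are exactly those indexed by $c$ and $c'$.

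Choose $s\in(h,k)$ with $a_s=c'$. Let $t$ be the lowest mark above $s$, and put $a=a_t$. Some mark below $s$ carries a letter different from $a$. Indeed, if $s>g$, one of the marks $g,h$ does; if $s<g$, then $t=g$ and the mark $h$ does. Let $t'$ be the highest such mark, and put $a'=a_{t'}$. All marks in $(t',t)$ carry $a$, so by Observation~\ref{lazy} all positions in $(t',t)$ carrying $a$ are marked.

Consider the walk which arrives at $t$ with $e_c$ and changes its vector at three more positions:
$$
e_c\ \xrightarrow{\ t\ }\ e_c-e_a\ \xrightarrow{\ s\ }\ e_c+e_{c'}-e_a\ \xrightarrow{\ t'\ }\ e_c+e_{c'}-e_a-e_{a'}\,.
$$
The letters $c,c',a,a'$ are distinct, so the three changes are allowed by Observation~\ref{moves}(iii) and (iv). The vector can be kept on $(s,t)$ because there are no marks there. It can be kept on $(t',s)$ because the positions carrying $a$ are marked. It can be kept below $t'$ because no mark carries $c$ or $c'$. The result is the required element.
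\end{proof}

\begin{proposition}\label{lowerpart}
If $[0,h)$ contains $2\binom m3$ consecutive intervals each of which carries all letters, then $\AC(n)\geq m+\binom m3$.
\end{proposition}

\begin{proof}
At the positions $j\leq h$ we describe a walk by the vector $z=x+e_p$. Since the marks in this range are the positions carrying $p$, the rule takes the same form at all these positions:
\begin{equation}\label{rule}
\text{replace $z_{a_j}$ by $\sigma(z)$, $\sigma(z)-1$ or $\sigma(z)-2$.}
\end{equation}
Final vectors with $\sigma(z)=1$ correspond to elements of $\Prel(n)$. By Proposition~\ref{roots}, the $m$ unit vectors are among them.

Let us call $z$ a \emph{triple} if $z=e_a+e_b-e_c$ with distinct $a,b,c$, and call $\{a,b,c\}$ its \emph{support}. We shall show that every three-element subset of $\A$ is the support of a final triple. Rule~\eqref{rule} has two consequences.
\begin{itemize}
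\item[(a)] A triple can be kept unchanged at every position.
\item[(b)] Let $j+1\leq h$. If $a=a_j$ lies in the support of a triple $z$ and $f=a_{j+1}$ does not, then the steps $j+1$ and $j$ can move the entry $z_a$ from the component $a$ to the component $f$. Indeed, the first step writes $z_a=\pm1$ into the component $f$, which makes $\sigma(z)$ equal to $2$ or $0$. In either case the second step can write $0$ into the component $a$.
\end{itemize}

Choose a letter $c\notin\{p,a_g\}$. A walk can arrive at $g$ with $x=e_c$, subtract $e_{a_g}$, and keep this vector on the unmarked interval $(h,g)$. Thus it arrives at $h$ with the triple $e_c+e_p-e_{a_g}$. At each later moment, let $\mathcal S$ be the family of supports of all triples that some walk holds at that moment. This family is nonempty, and by (a) it never decreases.

Let $I$ be the union of two adjacent intervals each carrying all letters, and suppose that $\mathcal S$ does not grow during $I$. Consider the directed graph on $\A$ with the arrows $a_j\to a_{j+1}$ for $j,j+1\in I$. It is strongly connected, since every letter occurs in the lower interval and every letter occurs in the upper one. By (a) and (b), the family $\mathcal S$ is closed under moving an element of a support along an arrow to a letter outside that support.

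We claim that $X\in\mathcal S$, $a\in X$ and $f\notin X$ imply $(X\setminus\{a\})\cup\{f\}\in\mathcal S$. We use induction on the distance from $a$ to $f$. Let $b$ be the last element of $X$ on a shortest path from $a$ to $f$, and move $b$ along the path to $f$. If $b=a$, we are done. Otherwise $b$ is now outside the support and is closer to $a$, so we can replace $a$ by $b$ by the induction hypothesis. The claim implies that $\mathcal S$ contains all three-element subsets of $\A$.

Hence $\mathcal S$ grows during each of the $\binom m3$ disjoint pairs of adjacent intervals, unless it is already complete. So it is complete at the end.
\end{proof}

\begin{theorem}\label{gap}
Let $\u$ be an Arnoux--Rauzy word over $m\geq3$ letters. For all sufficiently large $n$ different from the numbers $n_j$,
$$
\AC(n)\geq\binom m2+1\,.
$$
Equality holds at $n=n_j+1$ for all sufficiently large $j$.
\end{theorem}

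\begin{proof}
Choose $H$ such that $[0,H)$ consists of $2\binom m3$ intervals each carrying all letters. Then choose $K$ such that $(H,K)$ carries all letters. If $n\geq n_K$, then $k\geq K$ by~\eqref{cover}. For $h\leq H$ we apply Proposition~\ref{upperpart}. For $h>H$ we apply Proposition~\ref{lowerpart} and note that
$$
m+\binom m3\geq m+\binom{m-1}2=\binom m2+1\,.
$$
For large $j$ we have $F_j\geq2$, hence $n_j<n_j+1<n_{j+1}$. The equality then follows from Proposition~\ref{special}.
\end{proof}

\begin{corollary}\label{finitely}
Let $m\geq4$. The abelian complexity of every Arnoux--Rauzy word over $m$ letters omits the values $m+1,\ldots,2m-3$. It attains the value $2m-2$, but only finitely many times.
\end{corollary}

\begin{proof}
We have $m<2m-2\leq\binom m2$, so Theorems~\ref{least} and~\ref{gap} apply.
\end{proof}

Thus the property of the Tribonacci word completed in~\cite{Tu13}, that every value of $\AC$ is attained infinitely often, fails for every Arnoux--Rauzy word over a larger alphabet.

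\section{Typical values}

The Parikh vectors of factors of length $n$ can lie in $2^{m-1}$ classes modulo $2$, namely in those whose sum of components has the parity of $n$. We are going to show that for almost all $n$ every one of these classes occurs.

\begin{observation}\label{span}
If $[k,K)$ carries all letters, then every class of $\Z^m$ modulo $2$ contains a sum $\sum_{j\in J}r_j$ with $J\subset[k,K)$ and $\#J\leq m$.
\end{observation}

\begin{proof}
For $k=0$, equation~\eqref{new} shows that $r_0,\ldots,r_{K-1}$ generate $\Z^m$. For general $k$, we apply this to the directive sequence of $\u^{(k)}$ and multiply by the unimodular matrix $M_{a_0}\cdots M_{a_{k-1}}$. Hence the vectors $r_k,\ldots,r_{K-1}$ contain a basis of $(\Z/2\Z)^m$.
\end{proof}

Fix $\delta\in\{0,1\}^m$. Let $E_\delta$ be the set of all $n\in\N$ such that $n\equiv\sigma(\delta)\pmod2$, but no element of $\P(n)$ is congruent to $\delta$ modulo $2$. The next proposition says that $E_\delta$ misses a fixed proportion of the integers on every scale.

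\begin{proposition}\label{porous}
Let $[k,K)$ carry all letters. Every interval $I$ of $3n_K$ positive integers contains a set $Y$ disjoint from $E_\delta$ such that $\#Y\geq2^{1-m}n_K$ and $Y$ is a union of intervals of $2n_k$ integers.
\end{proposition}

\begin{proof}
Write $I=(N,N+3n_K]$. Take a representation $(b_j)$ of $N+2n_K$ and put $v=\sum_{j\geq K}b_jr_j$. By~\eqref{cover}, we have $N+n_K<\sigma(v)\leq N+2n_K$. By Observation~\ref{span}, there is a set $J\subset[k,K)$ with $\#J\leq m$ such that
$$
v+\sum_{j\in J'}r_j\equiv\delta\pmod2\,,\qquad\text{where }J'=[0,K)\setminus J\,.
$$
Let $B$ be the set of sums $\sum_{j\in J'}c_jF_j$ with $c_j\in\{0,1\}$, and let $S=\sum_{j\in J'}F_j$. The vectors
$$
v+\sum_{j\in J'}(2c_j-1)r_j
$$
are all congruent to $\delta$, and their sums of components are the numbers $\sigma(v)-S+2y$ with $y\in B$. Put
$$
Y=\{\sigma(v)-S+2y+i\mid y\in B,\ i\in\{0,1\}\}\,.
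$$
Since $B\subset[0,S]$ and $S<n_K$, we have $Y\subset I$. By~\eqref{P(n)}, the vectors above are Parikh vectors of factors, so the elements of $Y$ with $i=0$ are not in $E_\delta$. Those with $i=1$ are not in $E_\delta$ either, because their parity differs from that of $\sigma(\delta)$.

By~\eqref{cover}, the interval $[0,n_K-1]$ is covered by at most $2^m$ translates of $B$, hence $\#Y=2\#B\geq2^{1-m}n_K$. Finally, $[0,k)\subset J'$, so $B$ is a union of translates of $[0,n_k-1]$. Therefore $Y$ is a union of intervals of $2n_k$ integers.
\end{proof}

\begin{theorem}\label{typical}
Let $\u$ be an Arnoux--Rauzy word over $m\geq3$ letters. Each set $E_\delta$ has upper Banach density zero. Consequently, $\AC(n)\geq2^{m-1}$ for all $n$ outside a set of upper Banach density zero.
\end{theorem}

\begin{proof}
Let $\theta$ be the upper Banach density of $E_\delta$, and let $\epsilon>0$. There is a constant $C$ such that $\#(E_\delta\cap I')\leq(\theta+\epsilon)\#I'+C$ for every finite interval $I'\subset\N$.

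Take any $k$, and let $K$, $I$ and $Y$ be as in Proposition~\ref{porous}. The set $I\setminus Y$ has at most $(1-\gamma)\#I$ elements, where $\gamma=2^{1-m}/3$. It is a disjoint union of at most $\#I/(2n_k)+1\leq\#I/n_k$ intervals. Since $E_\delta\cap I\subset I\setminus Y$, we obtain
$$
\frac{\#(E_\delta\cap I)}{\#I}\leq(1-\gamma)(\theta+\epsilon)+\frac C{n_k}\,.
$$
This holds for all intervals of $3n_K$ positive integers, so $\theta$ obeys the same bound. Letting $k\to\infty$ and then $\epsilon\to0$, we get $\theta\leq(1-\gamma)\theta$, that is, $\theta=0$.

The union of the $2^m$ sets $E_\delta$ has upper Banach density zero too. For $n$ outside this union, $\P(n)$ meets $2^{m-1}$ different classes modulo $2$.
\end{proof}

\section{Example: the $m$-bonacci words}

Let $\u$ be the $m$-bonacci word, so that $a_j=j\bmod m$.

\subsection{Small values}

By Theorem~\ref{least} and equation~\eqref{nk}, we have $\AC(n)=m$ if and only if
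$$
n=F_k+F_{k-m}+F_{k-2m}+\cdots+F_{k\bmod m}
$$
for some $k\geq0$. In other words, the digits of $n$ form a prefix of $(10^{m-1})^\omega$. This was known for $m=3$~\cite{RSZ2} and $m=4$~\cite{Tu15}; that the value $m$ occurs infinitely often for every $m$ is also noted in~\cite{AV}.

For $m=4$ our theorems say that $5$ is omitted, that $6$ occurs finitely often, and that $7$ occurs infinitely often, all in agreement with~\cite{Tu15}. They add that $7$ occurs only on a set of density zero. For $m=10$, say, the values $11,\ldots,17$ are omitted, the values $18,\ldots,45$ occur at most finitely often, the value $46$ occurs infinitely often, and $\AC(n)\geq512$ for almost all $n$.

\begin{remark}
Let $m=4$ and $n=5=F_2+F_0$, so that $\u_{[5]}=01020$. Proposition~\ref{roots} gives the relative Parikh vectors
$$
0\,,\quad e_1-e_0\,,\quad e_2-e_0\,,\quad e_3-e_0\,,\quad e_1-e_2\,,\quad e_3-e_2\,.
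$$
The walk from the proof of Proposition~\ref{upperpart} with $c=3$, $t=2$, $s=1$, $t'=0$ adds $e_1+e_3-e_0-e_2$, which belongs to the factor $10301$. Since $5=n_2+1$, Proposition~\ref{special} shows that there are no others.
\end{remark}

\subsection{The largest value}

B\v rinda, Pelantov\'a and Turek proved that the $m$-bonacci word is $(\lfloor\kappa m\rfloor+12)$-balanced, where $\kappa\approx0.58$~\cite{BPT}. This bounds $\AC$ only by $m^{O(m)}$. We shall see that the second differences of the components of a relative Parikh vector vary within bounds independent of $m$, which gives an exponential bound.

Let $S$ be the shift $(Sy)_j=y_{j+1}$ on sequences indexed by $\Z$. We work in the Banach algebra of series $\sum_{i\in\Z}c_iS^i$ with finite norm $\sum_i|c_i|$. Put
$$
D=1-S\,,\qquad P=1-S-\cdots-S^m\,.
$$

\begin{proposition}\label{Green}
There is a series $T$ such that $PT=D^2$ and $\|T\|<16$.
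\end{proposition}

\begin{proof}
Let $G=\sum_{i\geq0}2^{-i-1}S^{-i}=(2-S^{-1})^{-1}$, so that $\|G\|=1$. For $t\geq1$ the coefficient of $S^{-i}$ in $G^t$ is $\binom{t+i-1}i2^{-t-i}$. These coefficients are nondecreasing up to $i=t-1$ and decreasing afterwards. Hence $\|DG^t\|$ is twice their maximum:
$$
\|DG^t\|=\binom{2t-2}{t-1}4^{1-t}\leq t^{-1/2}\,.
$$
It follows that $\|D^3G^t\|\leq4$ for $t=1,2$, and $\|D^3G^t\|\leq\lfloor t/3\rfloor^{-3/2}$ for $t\geq3$. Therefore the series
$$
T=-\sum_{t\geq1}S^{m(t-1)-1}D^3G^t
$$
converges, and $\|T\|\leq8+3\zeta(3/2)<16$. We have
$$
DP=1-2S+S^{m+1}=-SG^{-1}(1-S^mG)\,,
$$
so the sum for $DPT$ telescopes to $D^3$. Multiplication by $D$ is injective in this algebra, because a constant summable sequence is zero. Thus $PT=D^2$.
\end{proof}

\begin{theorem}\label{upper}
For $m\geq3$, the abelian complexity of the $m$-bonacci word satisfies
$$
2^{m-1}\leq\max_n\AC(n)\leq(2m+25)^3\,128^{m-3}\,.
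$$
\end{theorem}

\begin{proof}
The lower bound follows from Theorem~\ref{typical}. For the upper bound, consider a walk whose result lies in $\Prel(n)$. Let $y_j$ be the value written at the position $j$, and put $y_j=\eta_j=0$ above the starting position. The result is $(y_0,\ldots,y_{m-1})$. The vector arriving at $j$ has the components $y_{j+1},\ldots,y_{j+m}$ in some order, hence
$$
y_j=y_{j+1}+\cdots+y_{j+m}+\eta_j\,.
$$
We extend $y$ to $j<0$ by this recurrence with $\eta_j=0$. Then $Py=\eta$, where $\eta$ has finite support and $|\eta_j|\leq2$.

By Proposition~\ref{Green}, the sequence $w=D^2y-T\eta$ satisfies $Pw=0$, and $w_j\to0$ as $j\to+\infty$. The solutions of $Pw=0$ are the linear combinations of the sequences $(\lambda^{-j})_j$, where $\lambda$ runs through the roots of $X^m-X^{m-1}-\cdots-1$. These roots are simple, one of them is a real number $\beta>1$, and the others have modulus less than $1$~\cite{Br}. Consequently $w_j=\beta^{-j}w_0$. Since $|(T\eta)_j|<32$, we obtain
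$$
\bigl|(y_j-2y_{j+1}+y_{j+2})-\beta^{-j}(y_0-2y_1+y_2)\bigr|<64\qquad\text{for all }j\geq0\,.
$$
By the balance bound quoted above, each of $y_0,y_1,y_2$ takes at most $2m+25$ values. Once these are fixed, the last inequality leaves at most $128$ values for each of $y_3,\ldots,y_{m-1}$ in turn.
\end{proof}

\section{Conclusions}

Signed representations reduce the abelian complexity of an Arnoux--Rauzy word to a question about walks along its directive sequence. This has allowed us to determine, for all such words at once, the two least values $m$ and $2m-2$, the two least values $m$ and $\binom m2+1$ that are attained infinitely often, and the lower bound $2^{m-1}$ for almost all lengths. None of these numbers depends on the directive sequence, although the lengths at which the minimum occurs determine that sequence up to a renaming of letters.

We have not determined the whole range of $\AC$, not even for the $m$-bonacci words with general $m$, and the base $128$ in Theorem~\ref{upper} is certainly not optimal. It would be interesting to know whether $(\max_n\AC(n))^{1/m}$ converges for these words. Corollary~\ref{inverse} compares Arnoux--Rauzy words only with one another. We do not know whether every recurrent word with the abelian complexity of an Arnoux--Rauzy word is itself an Arnoux--Rauzy word.

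\end{document}
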